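\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bB}{{\bf B}}
\newcommand{\Dm}{{\bf D_f^m}}
\newcommand{\Do}{{\bf D_f^1}}

\begin{document}
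\title{Minimal dilations on noncommutative polydomains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every tuple in a noncommutative polydomain $\Dm$ has a unique minimal extremal co-extension, with no restriction on ${\bf f}$ or ${\bf m}$. Popescu obtained minimality and uniqueness for polynomial ${\bf f}$, assuming that the products $\bW_{(\alpha)}\bW_{(\beta)}^*$ of the universal model span a dense subspace of $C^*(\bW)$. We show that this assumption always holds for polynomials, and that $C^*(\bW)$ is then a tensor product of Cuntz--Toeplitz algebras. The same is true when the normalized coefficients of degree $l$ are $O(l^{-2}\log^2 l)$. This is a case of a Carleman type condition, which we prove to be sharp; in particular, the power of the logarithm cannot be raised.

Our proofs do not use the radial property of polydomains, which turns out to be false in order two. For general ${\bf f}$, even the von Neumann inequality can fail in that order.
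\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Standard models on noncommutative polydomains
\item[2.] Radial limits of Berezin transforms
\item[3.] Dilation theory on arbitrary polydomains
\item[4.] A ratio limit theorem
\item[5.] The $C^*$-algebra of the universal model
\item[6.] Sharpness of the results
\end{enumerate}
\quad References
}

\section*{Introduction}

Let $\FF_n^+$ be the free monoid on $g_1,\ldots,g_n$, with identity $g_0$. For $\alpha=g_{j_1}\cdots g_{j_l}$ we write $|\alpha|=l$ and $X_\alpha=X_{j_1}\cdots X_{j_l}$. A series $f=\sum_{|\alpha|\ge1}a_\alpha Z_\alpha$ in noncommuting indeterminates is {\it positive regular} if $0\le a_\alpha\le C^{|\alpha|}$ for some $C$, and $a_{g_j}>0$ for all $j$. We put $\Phi_{f,X}(Y):=\sum a_\alpha X_\alpha YX_\alpha^*$, with weak convergence.

Fix positive regular series ${\bf f}=(f_1,\ldots,f_k)$ in $n_1,\ldots,n_k$ indeterminates, and ${\bf m}\in\NN^k$. The {\it polydomain} $\Dm(\cH)$ consists of all $\bT=(T_1,\ldots,T_k)$, with $T_i=(T_{i,1},\ldots,T_{i,n_i})\in B(\cH)^{n_i}$, such that entries of different $T_i$ commute, $\Phi_{f_i,T_i}(I)\le I$, and
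$$
{\bf\Delta_{f,T}^p}(I):=(id-\Phi_{f_1,T_1})^{p_1}\cdots(id-\Phi_{f_k,T_k})^{p_k}(I)\ge0,\qquad {\bf 0}\le{\bf p}\le{\bf m}.
$$
Its {\it universal model} $\bW$ is a tuple of weighted shifts on a tensor product of full Fock spaces, recalled in Section 1. We write $\bT_{(\alpha)}:=T_{1,\alpha_1}\cdots T_{k,\alpha_k}$ and let $\cS(\bW)$ be the norm closed span of the operators $\bW_{(\alpha)}\bW_{(\beta)}^*$.

A {\it co-extension} of $\bT$ is a tuple $\bV\in\Dm(\cK)$ with $\cK\supset\cH$ and $V_{i,j}^*|_\cH=T_{i,j}^*$. It is {\it minimal} if $\cK$ equals $[\bV\cH]:=\bigvee_{(\alpha)}\bV_{(\alpha)}\cH$. Following Agler \cite{Ag2}, we call $\bT$ {\it extremal} if $\cH$ reduces every co-extension of $\bT$. A {\it $C^*$-dilation} of $\bT$ is a unital $*$-representation $\pi$ of $C^*(\bW)$ on some $\cK\supset\cH$ with $\pi(\bW_{i,j})^*|_\cH=T_{i,j}^*$. It is {\it minimal} if $[\pi(\bW)\cH]=\cK$, and {\it $*$-cyclic} if $\pi(C^*(\bW))\cH$ spans a dense subspace of $\cK$. Equivalence and uniqueness always refer to unitary operators which fix $\cH$ pointwise.

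Popescu's dilation theorem \cite[Theorem 7.2]{Po} asserts that, if the $f_i$ are polynomials, every $\bT\in\Dm(\cH)$ has a $*$-cyclic $C^*$-dilation. Minimality and uniqueness are obtained under the additional hypothesis
\begin{equation}\label{span}
\cS(\bW)=C^*(\bW),\tag{$*$}
\end{equation}
which is noted there to hold for the polyball. For general ${\bf f}$, existence alone is asserted, in a remark. Our aim is to settle these three questions for all polydomains.

Several particular cases have a long history. Unique minimal dilations for row contractions go back to \cite{Po-iso}. Models for hypercontractions are due to Agler \cite{Ag1} and, in the polydisc, to Curto and Vasilescu \cite{CV}. The case $k=1$ was treated in \cite{Po-dom} for $m=1$, where uniqueness again requires \eqref{span}, and in \cite{Po-Ber} for $m\ge2$ under a radial assumption. Clou\^atre and Hartz \cite{CH} treated commutative Nevanlinna--Pick kernels whose consecutive coefficients have ratio tending to $1$. Abadias, Bello and Yakubovich \cite{ABY} decided when the minimal model of a single operator is unique.

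The closest later work that we know is \cite{Po-II}, which concerns $k=1$ and more general weights $b_\alpha$. Its dilation theorem assumes a radial property, and \eqref{span} is derived there under the condition
$$
\lim_{|\gamma|\to\infty}\Big(\frac{b_{g_p\gamma}}{b_{g_ig_p\gamma}}-\frac{b_\gamma}{b_{g_p\gamma}}\Big)=0\qquad\text{for all } i,p.
$$
This already fails for $f=Z_1+Z_2+Z_1Z_2$ and $m=1$, where the difference equals $-1/2$ for $i=1$, $p=2$. The quotients of $C^*$-algebras of weighted creation operators by the compacts are studied in \cite{HS}.

Section 1 contains a preliminary model and a correction. Theorem 1.4 of \cite{Po} states that $r\bT\in\Dm(\cH)$ whenever $\bT\in\Dm(\cH)$ and $0\le r<1$. A pair of $2\times2$ matrices shows that this is false for $m=2$, even for a polynomial. The proof of the dilation theorem in \cite{Po} depends on that statement, so we also prove existence anew.

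In Section 2 we take ${\bf m}={\bf 1}:=(1,\ldots,1)$ and arbitrary ${\bf f}$. We show that the Berezin transforms at $r\bT$ converge strongly, as $r\to1$, on the whole of $C^*(\bW)$. The limit yields a minimal $C^*$-dilation of $\bT$.

Section 3 contains our first main result, Theorem \ref{main1}: {\it for arbitrary ${\bf f}$ and ${\bf m}$, every $\bT\in\Dm(\cH)$ has a unique minimal extremal co-extension}. It is doubly commuting and has a Wold decomposition into $2^k$ summands.

Sections 4 and 5 identify this co-extension with a $C^*$-dilation. Set
$$
\theta_l(f):=\max\Big\{\frac{a_\gamma}{a_{g_{j_1}}\cdots a_{g_{j_l}}}:\ \gamma=g_{j_1}\cdots g_{j_l}\Big\}.
$$
A {\it gauge} is a nondecreasing function $\lambda:[1,\infty)\to[1,\infty)$ such that $\lambda(t)/\sqrt t$ is nonincreasing. By analogy with the moment problem, we say that $f$ satisfies the {\it Carleman condition} if, for some gauge $\lambda$,
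\begin{equation}\label{carl}
\theta_l(f)\le\frac{\lambda(l)}{l^2}\quad(l\ge1)\qquad\text{and}\qquad\sum_{l\ge1}\frac1{l\sqrt{\lambda(l)}}=\infty.\tag{C}
\end{equation}
Taking $\lambda(t)=C(4+\log t)^2$ covers every $f$ with $\theta_l(f)=O(l^{-2}\log^2l)$, and thus every polynomial. Our second main result, Theorem \ref{main2}, states that {\it if each $f_i$ satisfies \eqref{carl}, then \eqref{span} holds, and every $\bT\in\Dm(\cH)$ has a unique $*$-cyclic $C^*$-dilation, which is minimal}.

In Section 6 we show that \eqref{carl} is sharp: for every gauge for which the series converges, uniqueness fails for some $f$ with $\theta_l(f)=O(\lambda(l)/l^2)$. We also construct $f$ and $T\in{\bf D}_f^2(\cH)$ with $\|T_1\|>\|W_1\|$. Thus $C^*$-dilations need not exist in general, and Theorem \ref{main1} cannot be stated in terms of them.

\section{Standard models on noncommutative polydomains}

This section fixes the notation and embeds each element of a polydomain into a sum of $2^k$ simpler tuples.

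For a positive regular $f$, define $b_\alpha^{(m)}$ by $(1-f)^{-m}=\sum b^{(m)}_\alpha Z_\alpha$. If $c_p(\alpha)$ is the coefficient of $Z_\alpha$ in $f^p$, then, for $m\ge1$,
\begin{equation}\label{rec}
b_\alpha^{(m)}=\sum_{p\ge0}\binom{p+m-1}{m-1}c_p(\alpha)=b_\alpha^{(m-1)}+\sum_{\alpha=\gamma\beta,\ |\gamma|\ge1}a_\gamma b_\beta^{(m)}.
\end{equation}
The full Fock space $F^2(H_n)$ has orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$, and
$$W_je_\alpha:=\big(b_\alpha^{(m)}/b_{g_j\alpha}^{(m)}\big)^{1/2}e_{g_j\alpha}.$$
By \eqref{rec},
\begin{equation}\label{defW}
(id-\Phi_{f,W})^p(I)e_\alpha=\frac{b_\alpha^{(m-p)}}{b_\alpha^{(m)}}e_\alpha,\qquad 0\le p\le m.
\end{equation}
For $p=m$ this is the projection $P_\CC$ onto $\CC e_{g_0}$. Moreover, $\Phi_{f,W}^s(I)\to0$ strongly.

For $A\subset[k]:=\{1,\ldots,k\}$, let $\cF_A:=\otimes_{i\in A}F^2(H_{n_i})$, with $\cF_\emptyset=\CC$. Its basis vectors $e_{(\alpha)}$ are indexed by $\FF_A:=\prod_{i\in A}\FF_{n_i}^+$. We write $1$ for the vacuum vector and $b_{(\alpha)}:=\prod_{i\in A}b_{i,\alpha_i}^{(m_i)}$. The operator $\bW_{i,j}$ acts in the $i$-th factor as the $j$-th weighted shift of $(f_i,m_i)$.

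We call commuting tuples $(X_i)$ a {\it Cuntz tuple} if $\Phi_{f_i,X_i}(I)=I$ for every $i$. A Cuntz tuple lies in the polydomain of every order.

\begin{example}\label{nonradial}
Let $f=Z_1+Z_2+Z_1Z_2$, $T_1=2^{-1/2}E_{12}$ and $T_2=E_{21}$, where the $E_{ij}$ are the matrix units on $\CC^2$. With $t=r^2$,
$$\Phi_{f,rT}(\operatorname{diag}(y_1,y_2))=\operatorname{diag}\big((ty_2+t^2y_1)/2,\ ty_1\big).$$
Thus $T$ is a Cuntz tuple, and $T\in{\bf D}_f^2(\CC^2)$. However, the second diagonal entry of $(id-\Phi_{f,rT})^2(I)$ is $(1-t)(1-t-t^2/2)$, which is negative for $\sqrt3-1<t<1$. This contradicts \cite[Theorem 1.4]{Po}, whose proof interchanges $\Phi_{f,T}$ and $\Phi_{f,rT}$.
\end{example}

We shall often use the following observation. Let $\bV$ be a co-extension of $\bT\in\Dm(\cH)$.
\begin{enumerate}
\item[(H)] An operator built from $I$ by the maps $Y\mapsto\bV_{(\alpha)}Y\bV_{(\beta)}^*$, linear combinations and weak limits maps $\cH$ into $[\bV\cH]$. Its compression to $\cH$ is the same expression in $\bT$.
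\end{enumerate}
Both properties are preserved by each of the three operations. For the same reason, compressions to co-invariant subspaces remain in the polydomain.

Let $\bT\in\Dm(\cH)$. The maps $\Phi_i:=\Phi_{f_i,T_i}$ are commuting, normal and completely positive, and $\prod_{i\notin A}\Phi_i^{s_i}(I)$ decreases in each $s_i$. Hence the weak limit
$$
\Delta_A(\bT):=\lim_{s\to\infty}\prod_{i\notin A}\Phi_i^s\prod_{i\in A}(id-\Phi_i)^{m_i}(I)
$$
exists, is positive, and is fixed by $\Phi_i$ for $i\notin A$. Write $\Delta_A=\Delta_A(\bT)$ and $\cD_A:=\overline{\Delta_A\cH}$. For $i\notin A$, the relations
$$(X_{i,j}^A)^*\Delta_A^{1/2}=\Delta_A^{1/2}T_{i,j}^*$$
define bounded operators on $\cD_A$, since $a_{i,g_j}T_{i,j}\Delta_AT_{i,j}^*\le\Delta_A$. They form a Cuntz tuple $\bX^A=(X_i^A)_{i\notin A}$. Finally, set
$$
K_Ah:=\sum_{(\alpha)\in\FF_A}\sqrt{b_{(\alpha)}}\,e_{(\alpha)}\otimes\Delta_A^{1/2}\bT_{(\alpha)}^*h,\qquad h\in\cH.
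$$
The operator $K_{[k]}$ is Popescu's Berezin kernel. The next lemma adapts the standard models of \cite{CV}.

\begin{lemma}\label{model}
The operator $\bigoplus_AK_A:\cH\to\bigoplus_A\cF_A\otimes\cD_A$ is an isometry, and
$$
K_AT_{i,j}^*=(\bW_{i,j}\otimes I)^*K_A\quad(i\in A),\qquad K_AT_{i,j}^*=(I\otimes X_{i,j}^A)^*K_A\quad(i\notin A).
$$
\end{lemma}

\begin{proof}
Suppose that $Y_p:=(id-\Phi_i)^p(Y)\ge0$ for $0\le p\le m_i$. Telescoping gives
$$Y_p=\sum_{s\ge0}\Phi_i^s(Y_{p+1})+\lim_s\Phi_i^s(Y_p),\qquad p<m_i.$$
For $p\ge1$ the limit is zero, because $\sum_s\Phi_i^s(Y_p)\le Y_{p-1}$. Substituting repeatedly and using \eqref{rec}, we obtain
$$
Y=\sum_{\alpha}b_{i,\alpha}^{(m_i)}T_{i,\alpha}(id-\Phi_i)^{m_i}(Y)T_{i,\alpha}^*+\lim_s\Phi_i^s(Y).
$$
Apply this with $i=1$ to $I$, then with $i=2$ to $(id-\Phi_1)^{m_1}(I)$ and $\lim_s\Phi_1^s(I)$, and so on. At each step the required positivity follows from ${\bf\Delta_{f,T}^p}(I)\ge0$. The result is
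$$I=\sum_A\sum_{(\alpha)\in\FF_A}b_{(\alpha)}\bT_{(\alpha)}\Delta_A\bT_{(\alpha)}^*,$$
which proves the first assertion. The other two follow by comparing the coefficients of $e_{(\alpha)}$.
\end{proof}

\begin{lemma}\label{two}
Suppose that $\pi(\bW)\in\Dm$ for every unital $*$-representation $\pi$ of $C^*(\bW)$. If \eqref{span} fails, then some element of $\Dm$ has two inequivalent $*$-cyclic $C^*$-dilations.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem and the Jordan decomposition, there are two different states of $C^*(\bW)$ which agree on $\cS(\bW)$. Let $(\pi_1,x_1)$ and $(\pi_2,x_2)$ be their GNS representations. The map $\pi_1(\bW_{(\alpha)})^*x_1\mapsto\pi_2(\bW_{(\alpha)})^*x_2$ preserves inner products. It therefore identifies the co-invariant subspaces generated by $x_1$ and $x_2$, together with the compressions of $\pi_1(\bW)$ and $\pi_2(\bW)$ to them. Both representations are $*$-cyclic $C^*$-dilations of this common compression. An equivalence would send $x_1$ to $x_2$, and the states would coincide.
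\end{proof}

\section{Radial limits of Berezin transforms}

Here ${\bf m}={\bf 1}$ and ${\bf f}$ is arbitrary. We denote the universal model of $\Do$ by $\bL$, and obtain dilations as radial limits of Berezin transforms.

Polydomains of order ${\bf 1}$ are radial. Indeed, $id-\Phi_{f_i,rT_i}$ is the sum of $id-\Phi_{f_i,T_i}$ and a positive map, and maps belonging to different indices $i$ commute. Expanding the products shows that $r\bT\in\Do(\cH)$ for $\bT\in\Do(\cH)$ and $0\le r<1$.

Since $\Phi_{f_i,rT_i}^s(I)\le r^{2s}I$, we have $\Delta_A(r\bT)=0$ for $A\ne[k]$. By Lemma \ref{model}, the Berezin kernel $K_{r\bT}$ of $r\bT$ is an isometry. The {\it Berezin transform}
$$\bB_{r\bT}[Y]:=K_{r\bT}^*(Y\otimes I)K_{r\bT},\qquad Y\in B(\cF_{[k]}),$$
is thus a normal unital completely positive (u.c.p.) map, and it sends $\bL_{(\alpha)}\bL_{(\beta)}^*$ to $(r\bT)_{(\alpha)}(r\bT)_{(\beta)}^*$. As in \cite{Po}, it follows that on $\cS(\bL)$ these maps converge pointwise in norm, as $r\to1$, to a u.c.p. map $\Psi_\bT$ with $\Psi_\bT(\bL_{(\alpha)}\bL_{(\beta)}^*)=\bT_{(\alpha)}\bT_{(\beta)}^*$.

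Truncating the matrix of $Y$, we see that $\bB_{r\bT}[Y]$ is the strong limit of the square partial sums of
$$
\sum_{(\alpha),(\beta)}\langle Ye_{(\beta)},e_{(\alpha)}\rangle\sqrt{b_{(\alpha)}b_{(\beta)}}\,(r\bT)_{(\alpha)}{\bf\Delta}^{\bf 1}_{{\bf f},r\bT}(I)(r\bT)_{(\beta)}^*.
$$
So (H) applies, and every co-extension $\bV$ of $\bT$ satisfies
\begin{equation}\label{her}
\bB_{r\bT}[Y]=P_\cH\bB_{r\bV}[Y]|_\cH,\qquad \bB_{r\bV}[Y]\cH\subset[\bV\cH].
\end{equation}

If $\pi$ is a unital $*$-representation of $C^*(\bL)$, then $\bV=\pi(\bL)$ belongs to $\Do$. Indeed, partial sums show that $\Phi_{f_i,V_i}(I)\le I$. Also $\bV$ is doubly commuting, that is, the entries of $V_i$ commute with the entries of $V_{i'}$ and their adjoints for $i\neq i'$. Hence ${\bf\Delta_{f,V}^p}(I)$ is a product of commuting positive operators.

We use the theorem of Dritschel and McCullough \cite{DM}, in the form given in \cite{Arv}: {\it if $\Psi:\cS\to B(\cH)$ is a u.c.p. map on an operator system, there is a unital $*$-representation $\pi$ of $C^*(\cS)$ on some $\cK\supset\cH$ such that $\Psi=P_\cH\pi(\cdot)|_\cH$ on $\cS$, and $\pi$ is the only u.c.p. extension of $\pi|_\cS$ to $C^*(\cS)$}. For Stinespring's theorem, the Schwarz inequality and multiplicative domains we refer to \cite{Pa}. The uniqueness argument below is a concrete relative of the fact that nuclear operator systems have noncommutative simplices as state spaces \cite{KS}.

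\begin{theorem}\label{fatou}
Let $\bT\in\Do(\cH)$. Then
$$\Theta_\bT(Y):=\text{\rm SOT-}\lim_{r\to1}\bB_{r\bT}[Y]$$
exists for every $Y\in C^*(\bL)$. If $\pi_\bT$ is the minimal Stinespring representation of $\Theta_\bT$, the following statements hold.
\begin{enumerate}
\item[(i)] $\bT$ is extremal if and only if $\Theta_\bT(\bL_{i,j}^*\bL_{i,j})=T_{i,j}^*T_{i,j}$ for all $i,j$.
\item[(ii)] $\pi_\bT(\bL)$ is a minimal extremal co-extension of $\bT$.
\item[(iii)] If $\bU$ is any extremal co-extension of $\bT$, then $[\bU\cH]$ reduces $\bU$, and $\bU|_{[\bU\cH]}$ is equivalent to $\pi_\bT(\bL)$.
\item[(iv)] If $\bT$ is a Cuntz tuple, so is $\pi_\bT(\bL)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply the theorem just quoted to $\Psi_\bT$, and set $\bV:=\pi(\bL)$. Since $P_\cH V_{i,j}|_\cH=T_{i,j}$ and $P_\cH V_{i,j}V_{i,j}^*|_\cH=T_{i,j}T_{i,j}^*$, the tuple $\bV$ is a co-extension of $\bT$.

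Every point-weak$^*$ cluster point of $\bB_{r\bV}|_{C^*(\bL)}$, as $r\to1$, is a u.c.p. extension of $\Psi_\bV=\pi|_{\cS(\bL)}$, and so equals $\pi$. Thus $\bB_{r\bV}[Y]\to\pi(Y)$ weakly for $Y\in C^*(\bL)$. The convergence is strong, because
$$\|\bB_{r\bV}[Y]x\|^2\le\langle\bB_{r\bV}[Y^*Y]x,x\rangle\to\|\pi(Y)x\|^2.$$
By \eqref{her}, $\Theta_\bT$ exists and equals $P_\cH\pi(\cdot)|_\cH$, and $\pi(Y)\cH\subset[\bV\cH]$. Hence $[\bV\cH]$ is the smallest reducing subspace containing $\cH$. After restricting to it, we may assume that $\pi=\pi_\bT$, that $\bV$ is minimal, and that $\Theta_\bV=\pi_\bT$.

Assume the equalities in (i), and let $\bX$ be a co-extension of $\bT$. The Schwarz inequality gives $X_{i,j}^*X_{i,j}\le\Theta_\bX(\bL_{i,j}^*\bL_{i,j})$. Compressing and using \eqref{her}, we get $\|X_{i,j}h\|\le\|T_{i,j}h\|=\|P_\cH X_{i,j}h\|$ for $h\in\cH$. So $\cH$ reduces $\bX$. Conversely, if $\bT$ is extremal, then $[\bV\cH]=\cH$, and $\Theta_\bT=\pi_\bT$ is multiplicative. This proves (i). Since $\Theta_\bV$ is multiplicative, (ii) follows.

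If $\bU$ is as in (iii), then $\Theta_\bU$ is a $*$-representation with $\Theta_\bU(\bL)=\bU$. By \eqref{her}, it compresses to $\Theta_\bT$, and $\Theta_\bU(Y)\cH\subset[\bU\cH]$. The uniqueness of the minimal Stinespring representation gives (iii).

For (iv), let $P_i:=I-\Phi_{f_i,\bL_i}(I)$ be the vacuum projection in the $i$-th factor, and let $Y_i:=I-\Phi_{f_i,V_i}(I)\ge0$. By normality, $\bB_{r\bV}[P_i]=I-\Phi_{f_i,rV_i}(I)\to Y_i$. Let $\Theta$ be a cluster point of $\bB_{r\bV}$ on all of $B(\cF_{[k]})$. It extends $\pi_\bT$, so its multiplicative domain contains $C^*(\bL)$. Hence $Y_iV_{i,j}=\Theta(P_i\bL_{i,j})=0$. Moreover, $Y_i$ commutes with $V_{i',j}$ for $i'\ne i$, and $Y_i\cH=0$ because $P_\cH Y_i|_\cH=0$. Therefore $Y_i$ vanishes on $[\bV\cH]$.
\end{proof}

\begin{corollary}\label{crit}
Every element of $\Do$ has a minimal $C^*$-dilation. Moreover, the following statements are equivalent:
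\begin{enumerate}
\item[(i)] $\cS(\bL)=C^*(\bL)$;
\item[(ii)] $\bL_{i,j}^*\bL_{i,j}\in\cS(\bL)$ for all $i,j$;
\item[(iii)] every element of $\Do$ has only one minimal $C^*$-dilation.
\end{enumerate}
\end{corollary}

\begin{proof}
Existence is Theorem \ref{fatou}(ii), and (i) clearly implies (ii). Assume (ii). Since $\Theta_{\pi(\bL)}=\pi$ on $\cS(\bL)$, Theorem \ref{fatou}(i) shows that $\pi(\bL)$ is extremal for every representation $\pi$. Then Theorem \ref{fatou}(iii) gives (iii).

Assume (iii). Any representation $\pi$ is a minimal $C^*$-dilation of $\pi(\bL)$, so it is equivalent to $\pi_{\pi(\bL)}$, and $\pi(\bL)$ is extremal. By Theorem \ref{fatou}(iii), every $*$-cyclic $C^*$-dilation is then minimal, and hence unique. Lemma \ref{two} gives (i).
\end{proof}

\section{Dilation theory on arbitrary polydomains}

We now allow arbitrary ${\bf m}$. Radial limits are no longer available for $\bT$ itself, but they are available for the Cuntz tuples $\bX^A$.

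Call $\bV$ a {\it standard tuple} if it is unitarily equivalent to a direct sum $\bigoplus_{A\subset[k]}\bV^A$, acting on $\bigoplus_A\cF_A\otimes\cL_A$, where
$$
V_{i,j}^A=\bW_{i,j}\otimes I\quad(i\in A),\qquad V_{i,j}^A=I\otimes U_{i,j}^A\quad(i\notin A),
$$
and $\bU^A$ is a Cuntz tuple on $\cL_A$ which is extremal in the polydomain of order ${\bf 1}$ defined by $(f_i)_{i\notin A}$. For $A=[k]$ the tuple $\bU^A$ is empty. By \eqref{defW} and Theorem \ref{fatou}, standard tuples belong to $\Dm$ and are doubly commuting.

\begin{theorem}\label{main1}
Let ${\bf f}$ be any $k$-tuple of positive regular series, let ${\bf m}\in\NN^k$, and let $\bT\in\Dm(\cH)$.
\begin{enumerate}
\item[(i)] $\bT$ has a unique minimal extremal co-extension $\widehat\bT$. It is the standard tuple in which $\cL_{[k]}=\overline{{\bf\Delta_{f,T}^m}(I)\cH}$ and, for $A\ne[k]$, $\bU^A$ is the co-extension of $\bX^A$ given by Theorem \ref{fatou}.
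\item[(ii)] If $\bV$ is any extremal co-extension of $\bT$, then $[\bV\cH]$ reduces $\bV$, and $\bV|_{[\bV\cH]}$ is equivalent to $\widehat\bT$.
\item[(iii)] An element of $\Dm$ is extremal if and only if it is standard.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $\widehat\bT$ as in (i). It is standard by Theorem \ref{fatou}. By Lemma \ref{model}, it is a co-extension of $\bT$ once $\cH$ is identified with the range of $\bigoplus_AK_A$.

We first prove (ii) for a standard co-extension $\bV$. The operator $\Delta_A(\bV)$ is the projection $P_A$ onto $1\otimes\cL_A$, which we identify with $\cL_A$. Indeed, on the summand $\bV^B$ it vanishes if $A\setminus B\ne\emptyset$, by the Cuntz relations, and if $B\setminus A\ne\emptyset$, because $\Phi_{f_i,\bW_i}^s(I)\to0$. For $B=A$ we use \eqref{defW}. Now (H) gives
$$\|P_Ah\|=\|\Delta_A(\bT)^{1/2}h\|\quad\text{and}\quad P_Ah\in[\bV\cH],\qquad h\in\cH.$$
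So there is an isometry $J_A:\cD_A\to\cL_A$ with $J_A\Delta_A(\bT)^{1/2}h=P_Ah$.

For $i\notin A$ we have $P_AV_{i,j}^*=(U_{i,j}^A)^*P_A$, and hence $J_A(X_{i,j}^A)^*=(U_{i,j}^A)^*J_A$. Thus $\bU^A$ is an extremal co-extension of $\bX^A$. The component of $h\in\cH$ in $\cF_A\otimes\cL_A$ is
\begin{equation}\label{comp}
\sum_{(\alpha)\in\FF_A}\sqrt{b_{(\alpha)}}\,e_{(\alpha)}\otimes P_A\bV_{(\alpha)}^*h=(I\otimes J_A)K_Ah.
\end{equation}
Put $\cL_A':=[\bU^AJ_A\cD_A]$. Then
$$[\bV\cH]=\bigoplus_A\cF_A\otimes\cL_A'.$$
Indeed, the right side is invariant and contains $\cH$ by \eqref{comp}, while the left side is invariant and contains each $P_A\cH$.

By Theorem \ref{fatou}(iii), $\cL_A'$ reduces $\bU^A$, and $J_A$ extends to a unitary equivalence $\widetilde J_A$ from the minimal extremal co-extension of $\bX^A$ onto $\bU^A|_{\cL'_A}$. By \eqref{comp}, the operator $\bigoplus_A(I\otimes\widetilde J_A)$ is an equivalence from $\widehat\bT$ onto $\bV|_{[\bV\cH]}$. This proves (ii) for standard $\bV$, and it also shows that $\widehat\bT$ is minimal.

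If $\bT$ is extremal, minimality gives $\bT=\widehat\bT$, so $\bT$ is standard. Conversely, let $\bT$ be standard. It is a standard co-extension of itself, so $\widehat\bT=\bT$ by the above. If $\bX$ is a co-extension of $\bT$, then $\widehat\bX$ is a standard co-extension of $\bT$. Therefore $[\widehat\bX\cH]=\cH$, and this subspace reduces $\widehat\bX$ and hence $\bX$. This proves (iii), and (i) and (ii) follow.
\end{proof}

\section{A ratio limit theorem}

In this section $k=1$. We show that, under the Carleman condition, the weights of the universal model converge along every infinite word. The point of view is that of Martin boundary theory \cite{Do}, but the proofs are direct.

\begin{lemma}\label{unique}
Let $\lambda$ be a gauge with $\sum_l1/(l\sqrt{\lambda(l)})=\infty$. For integers $0\le x<y$, let
$$0\le p(x,y)\le\frac{\lambda(y-x)}{(y-x)^2},\qquad p(x,x+1)=1,$$
and put $Ph(x):=\sum_{y>x}p(x,y)h(y)$. Then the equation $Ph=h$ has at most one solution $h:\ZZ_+\to[0,\infty)$ with $h(0)=1$, and such a solution is strictly positive.
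\end{lemma}

\begin{proof}
A nonnegative solution is nonincreasing. If it vanishes at $x\ge1$, it vanishes from $x$ on, and then also at $x-1$. This proves strict positivity.

Suppose that $h_1\ne h_2$ are two solutions. For some $t>0$, the function $u:=h_1-th_2$ changes sign, say $u(i)>0>u(i')$. Let $w$ and $w'$ be the positive and negative parts of $u$. Since $Pu=u$,
$$\mu:=Pw-w=Pw'-w'\ge0.$$
Let $G(z):=\sum_{s\ge0}P^s(0,z)$ be the total weight of the increasing paths from $0$ to $z$. Unit steps have weight $1$. So $G$ is nondecreasing, and $G(z)$ bounds the total weight of the paths to $z$ from any given starting point. The measure $\nu(z):=G(z)\mu(z)$ on $\ZZ_+$ is finite, because
$$\sum_z\nu(z)=\sum_{s\ge0}P^s\mu(0)\le\sup_sP^sw(0)\le h_1(0).$$

Let $v$ be either $w$ or $w'$, and let $x<N$. For $x\le z<N-1$ we have
$$v(z)+\mu(z)\ge v(z+1)+\sum_{y\ge N}p(z,y)v(y),$$
and for $z=N-1$ the same holds without the term $v(z+1)$. Add these inequalities and multiply by $G(x)$. If $v(x)=0$, the result is
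\begin{equation}\label{flux}
G(x)v(N)\le G(x)\sum_{x\le z<N\le y}p(z,y)v(y)\le\nu([x,N)).
\end{equation}

Fix $N>\max\{i,i'\}$. Iterate the inequality $w\le Pw$ from $i$, stopping a path when it reaches $[N,\infty)$ or a zero of $w$. Doing the same with $w'$ from $i'$, we get
$$
w(i)\le\sum_{\substack{x<N\le y\\ w(x)>0}}G(x)p(x,y)w(y),\qquad
w'(i')\le\sum_{\substack{x'<N\le y'\\ w'(x')>0}}G(x')p(x',y')w'(y').
$$
Multiply the two inequalities. No term has $x=x'$. Consider the terms with $x<x'$. Since $w(x')=0$, \eqref{flux} gives $G(x')w(y)\le\nu([x,y))$. Since $w'(x)=0$, it also gives
$$G(x)\sum_{x<x'<N\le y'}p(x',y')w'(y')\le\nu([x,y)).$$
The terms with $x'<x$ are symmetric. Consequently,
$$
c:=\tfrac12w(i)w'(i')\le\sum_{x<N\le y}p(x,y)\,\nu([x,y))^2.
$$
By Minkowski's inequality,
\begin{equation}\label{mink}
\sqrt c\le\sum_{M\ge1}\nu(M-1)\,\kappa(N,M)^{1/2},\qquad
\kappa(N,M):=\sum_{\substack{0\le x<\min\{N,M\}\\ y\ge\max\{N,M\}}}p(x,y).
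\end{equation}

As $\lambda(l)/\sqrt l$ is nonincreasing, $\sum_{l\ge d}\lambda(l)/l^2\le3\lambda(d)/d$. Therefore
$$\kappa(N,M)\le3\lambda(\max\{N,M\})\frac{\min\{N,M\}}{|N-M|+1}.$$
Using $\lambda(M)/\lambda(N)\le(M/N)^{1/2}$ for $N<M$, we obtain
$$
\sum_{N\ge1}\frac{\kappa(N,M)^{1/2}}{N\sqrt{3\lambda(N)}}\le\sum_{N<M}\frac{M^{1/4}}{N^{3/4}(M-N+1)^{1/2}}+\sum_{N\ge M}\frac{M^{1/2}}{N(N-M+1)^{1/2}}.
$$
Splitting the first sum at $M/2$ and the second at $2M$ shows that both are bounded independently of $M$. Now divide \eqref{mink} by $N\sqrt{\lambda(N)}$ and sum over $N>\max\{i,i'\}$. The right side is finite, since $\nu$ is finite. The left side is infinite, since $c>0$. This is a contradiction.
\end{proof}

Replacing $a_\gamma$ by $a_\gamma/(a_{g_{j_1}}\cdots a_{g_{j_l}})$ only multiplies each $W_j$ by $\sqrt{a_{g_j}}$. So from now on we assume that $a_{g_j}=1$. Then $a_\gamma\le\theta_{|\gamma|}$, where $\theta_l:=\theta_l(f)$, and $b_{g_j\alpha}^{(m)}\ge b_\alpha^{(m)}\ge1$. Note that a bound $\theta_l=O(\lambda(l)/l^2)$, for any gauge $\lambda$, implies $\sum\theta_l<\infty$.

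Let $\Omega$ be the compact metrizable space of all finite and infinite words, whose topology is generated by the sets of words with a given prefix and their complements. The finite words are isolated and dense. For a word $\xi$, let $\xi(x,y]$ be the subword formed by the letters in positions $x+1,\ldots,y$. Let $\xi^{[x]}$ be $\xi$ with its first $x$ letters deleted.

\begin{theorem}\label{ratio}
Let $f$ satisfy \eqref{carl} and let $m\ge1$. Then $b_\alpha^{(m-1)}/b_\alpha^{(m)}\to0$ as $|\alpha|\to\infty$. Each function $\alpha\mapsto b_\alpha^{(m)}/b_{g_j\alpha}^{(m)}$ extends to a strictly positive continuous function on $\Omega$, whose values at infinite words do not depend on $m$.
\end{theorem}

\begin{proof}
The first assertion is trivial for $m=1$. Let $m\ge2$. For fixed $p$ we have $c_p(\alpha)\le\theta^{*p}(|\alpha|)\to0$, since the convolution power $\theta^{*p}$ is summable. Moreover,
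$$\binom{p+m-2}{m-2}=\frac{m-1}{p+m-1}\binom{p+m-1}{m-1}.$$
So \eqref{rec} gives $b_\alpha^{(m-1)}\le\epsilon\, b_\alpha^{(m)}+o(1)$ for each $\epsilon>0$. As $b_\alpha^{(m)}\ge1$, the assertion follows.

For a finite word $\alpha$ and $x\le|\alpha|$, put
$$h_\alpha(x):=b^{(m)}_{\alpha^{[x]}}/b^{(m)}_\alpha\in(0,1].$$
Suppose that $\alpha$ tends to an infinite word $\xi$, and let $h$ be a pointwise cluster point of $h_\alpha$. Apply \eqref{rec} to $\alpha^{[x]}$ and divide by $b_\alpha^{(m)}$. The first assertion and dominated convergence give
$$h(x)=\sum_{y>x}a_{\xi(x,y]}h(y),\qquad h(0)=1.$$
By Lemma \ref{unique}, this equation has only one nonnegative solution $h_\xi$. It is strictly positive and does not depend on $m$. Thus $b_\alpha^{(m)}/b_{g_j\alpha}^{(m)}=h_{g_j\alpha}(1)\to h_{g_j\xi}(1)>0$ as $\alpha\to\xi$. Since the limit exists at every infinite word, the extension is continuous.
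\end{proof}

\section{The $C^*$-algebra of the universal model}

We apply the ratio limit theorem to prove \eqref{span} and to describe the extremal tuples by $*$-representations.

Let $S_je_\alpha:=e_{g_j\alpha}$, and let $\cT_n:=C^*(S_1,\ldots,S_n)$ be the Cuntz--Toeplitz algebra. We regard $C(\Omega)$ as an algebra of diagonal operators. By the Stone--Weierstrass theorem, it is the closed span of the projections $S_\beta S_\beta^*$.

The operators $W_\gamma$, $|\gamma|=l$, are contractions with orthogonal ranges. Hence
\begin{equation}\label{norm}
\Big\|\sum_{|\gamma|=l}a_\gamma W_\gamma YW_\gamma^*\Big\|\le\theta_l\|Y\|.
\end{equation}
If $\sum_l\theta_l(f_i)<\infty$ for all $i$, the series defining $\Phi_{f_i,\bW_i}$ therefore converge in norm. In that case every unital $*$-representation $\pi$ satisfies ${\bf\Delta}^{\bf p}_{{\bf f},\pi(\bW)}(I)=\pi({\bf\Delta_{f,W}^p}(I))$, so that $\pi(\bW)\in\Dm$.

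\begin{lemma}\label{toep}
If $k=1$ and $f$ satisfies \eqref{carl}, then $\cS(W)=C^*(W)=\cT_n$. Moreover, $W_j-L_j$ is compact, where $L$ is the universal model of order $1$.
\end{lemma}

\begin{proof}
By Theorem \ref{ratio}, $W_j=S_jD_j$ with $D_j$ positive and invertible in $C(\Omega)$, and the difference of the weights of $W_j$ and $L_j$ tends to $0$. This proves the last assertion and the inclusion $C^*(W)\subset\cT_n$. It remains to prove that $\cT_n\subset\cS(W)$.

Write $\Phi=\Phi_{f,W}$. By \eqref{norm}, $\Phi$ preserves both $\cS(W)$ and the compact operators. Hence $P_\CC=(id-\Phi)^m(I)$ belongs to $\cS(W)$. So do the operators $W_\alpha P_\CC W_\beta^*$, and therefore all compact operators. By \eqref{defW} and Theorem \ref{ratio}, $I-\Phi(I)$ is compact. Thus $I-\Phi^N(I)$ is compact for every $N$.

Let $|\beta|=N$. The series $\Phi^N(I)=\sum_{|\gamma|\ge N}c_N(\gamma)W_\gamma W_\gamma^*$, grouped by length, converges in norm. Multiplying it by $S_\beta S_\beta^*$ retains exactly the terms in which $\gamma$ begins with $\beta$. So $S_\beta S_\beta^*\Phi^N(I)\in\cS(W)$, and therefore $S_\beta S_\beta^*\in\cS(W)$. We conclude that $C(\Omega)\subset\cS(W)$.

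Finally, $W_\alpha=S_\alpha D_\alpha$, where $D_\alpha$ is a product of functions of the form $\xi\mapsto D_j(\gamma\xi)$. Hence $D_\alpha$ is invertible in $C(\Omega)$, and
$$S_\alpha S_\beta^*=W_\alpha D_\alpha^{-1}D_\beta^{-1}W_\beta^*\in\cS(W).$$
These operators span a dense subspace of $\cT_n$.
\end{proof}

\begin{theorem}\label{main2}
Let ${\bf m}\in\NN^k$, and let each $f_i$ satisfy \eqref{carl}; for instance, let each $f_i$ be a polynomial. Then the following statements hold.
\begin{enumerate}
\item[(i)] $\cS(\bW)=C^*(\bW)=\cT_{n_1}\otimes_{\min}\cdots\otimes_{\min}\cT_{n_k}$.
\item[(ii)] Every $\bT\in\Dm(\cH)$ has a unique $*$-cyclic $C^*$-dilation $\pi$. It is minimal, and $\pi(\bW)=\widehat\bT$.
\item[(iii)] With $\cD:=\overline{{\bf\Delta_{f,T}^m}(I)\cH}$, we have $\pi(Y)=(Y\otimes I_\cD)\oplus\pi'(Y)$, where $\pi'$ annihilates the compact operators and ${\bf\Delta}^{\bf 1}_{{\bf f},\pi'(\bW)}(I)=0$.
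\item[(iv)] The extremal elements of $\Dm$ are exactly the images of $\bW$ under the unital $*$-representations of $C^*(\bW)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The space $\cS(\bW)$ contains the algebraic tensor product of the corresponding spaces for the $k$ factors. So (i) follows from Lemma \ref{toep}.

Consider the summand $\bV^A$ of $\widehat\bT$, where $A\ne[k]$. By Theorem \ref{fatou} and by (i) in order ${\bf 1}$, there is a $*$-representation $\rho_A$ of $\otimes_{i\notin A}\cT_{n_i}$ with $U_{i,j}^A=\rho_A(\bL_{i,j})$. For $i\notin A$, norm convergence shows that $\rho_A$ sends the vacuum projection $P_i$ to $I-\Phi_{f_i,U_i^A}(I)=0$. The ideal generated by $P_i$ contains $\bW_{i,j}-\bL_{i,j}$, by Lemma \ref{toep}. Hence $U_{i,j}^A=\rho_A(\bW_{i,j})$, and $\bV^A=(id\otimes\rho_A)(\bW)$.

Let $\pi'$ be the direct sum of the representations $id\otimes\rho_A$, $A\ne[k]$. Each of them annihilates some $P_i$, and therefore the compact operators. In each of them some $\Phi_{f_i,V_i^A}$ is unital, so the defect in (iii) vanishes. Adding the summand $A=[k]$, we obtain a minimal $C^*$-dilation $\pi$ with $\pi(\bW)=\widehat\bT$ which satisfies (iii).

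Any $C^*$-dilation of $\bT$ compresses $\bW_{(\alpha)}\bW_{(\beta)}^*$ to $\bT_{(\alpha)}\bT_{(\beta)}^*$. By (i), this determines its compression on all of $C^*(\bW)$. Stinespring's uniqueness theorem now completes (ii).

If $\bT$ is extremal, then $\bT=\widehat\bT=\pi(\bW)$. Conversely, any representation $\sigma$ is a $*$-cyclic $C^*$-dilation of $\sigma(\bW)\in\Dm$. So $\sigma(\bW)$ is extremal by (ii).
\end{proof}

In particular, the statement of \cite[Theorem 7.2]{Po} is true in spite of Example \ref{nonradial}. The hypothesis \eqref{span}, which is also imposed in Theorem 5.6, Proposition 5.7 and Corollary 5.8 of \cite{Po}, is automatically satisfied there. For $k=1$ and $n\ge2$, the quotient of $C^*(W)$ by the compact operators is the Cuntz algebra ${\mathcal O}_n$, whatever the polynomial and the order.

\section{Sharpness of the results}

We give two constructions with $k=1$. The first shows that the Carleman condition cannot be relaxed; it rests on the Stern--Stolz divergence phenomenon for continued fractions \cite{Wa}. The second shows that $C^*$-dilations need not exist in order two.

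\begin{theorem}\label{sharp}
Let $\lambda$ be a gauge with $\sum_l1/(l\sqrt{\lambda(l)})<\infty$, and let $n\ge2$. There is a positive regular $f$ in $n$ indeterminates, with $\theta_l(f)\le64\lambda(l)/l^2$, such that for every $m\ge1$:
\begin{enumerate}
\item[(i)] $\cS(W)\ne C^*(W)$;
\item[(ii)] some element of ${\bf D}_f^m$ has two inequivalent $*$-cyclic $C^*$-dilations.
\end{enumerate}
Moreover, some element of ${\bf D}_f^1$ has two inequivalent minimal $C^*$-dilations.
\end{theorem}

\begin{proof}
Put $\varepsilon_s:=\lambda(2^s)^{-1/2}$ and $\rho_s:=1/(\varepsilon_s\varepsilon_{s+1})$. By condensation, $\sum\varepsilon_s<\infty$. Let $B_s:=g_1^{2^{s+2}}$ for $s\ge0$. For $s\ge1$, the {\it words of level $s$} are
$$g_1^u\,g_2B_sg_2\,g_1^{u'},\qquad 0\le u,u'<2^s.$$
Give each of them the coefficient $4^{-s}\rho_s$, give each letter the coefficient $1$, and give all other words the coefficient $0$. A word of level $s$ has length $l\in[2^{s+2},2^{s+3}]$, and $\rho_s\le\lambda(2^{s+1})$. So $\theta_l\le64\lambda(l)/l^2$. By Lemma \ref{two}, Corollary \ref{crit} and \eqref{norm}, it is enough to prove (i).

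Let $\eta_t:=B_0g_2B_1g_2\cdots g_2B_t$. Define
$$\alpha_{t,0}:=\eta_tg_1,\qquad \alpha_{t,v}:=\eta_tg_2g_1^{v-1}\quad(v\text{ even},\ 2\le v\le2^t),$$
and, for $x\le|\eta_{t-1}|$, put $h_{t,v}(x):=b^{(1)}_{\alpha_{t,v}^{[x]}}/b^{(1)}_{\alpha_{t,v}}$. Recall that $b_\alpha^{(1)}$ is the total weight of the factorizations of $\alpha$.

In a factorization of $\alpha_{t,2^t}$, a word of level $s$ can occur only around $B_s$. It can be placed there in $4^s$ ways, of total weight $\rho_s$. Consecutive levels exclude each other, since they share a letter $g_2$. Other levels do not interfere, since $2^{s-1}+2^{s+1}<|B_s|$. Hence $b^{(1)}_{\alpha_{t,2^t}}=Q_t$ and $b^{(1)}_{\alpha_{t,0}}=Q_{t-1}$, where
$$Q_t=Q_{t-1}+\rho_tQ_{t-2},\qquad Q_{-1}=Q_0=1.$$
Deleting the five letters $B_0g_2$ removes level $1$. The two weights then become $Q_t'$ and $Q'_{t-1}$, where $Q'$ obeys the same recursion with $Q_{-1}'=0$, $Q_0'=1$. By induction, $|Q_tQ'_{t-1}-Q_{t-1}Q'_t|=\rho_1\cdots\rho_t$.

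The numbers $q_t:=\varepsilon_1\cdots\varepsilon_{t+1}Q_t$ satisfy $q_t=\varepsilon_{t+1}q_{t-1}+q_{t-2}$. So they are bounded by $C:=\prod(1+\varepsilon_s)$, and
\begin{equation}\label{gap}
|h_{t,2^t}(5)-h_{t,0}(5)|=\frac{\rho_1\cdots\rho_t}{Q_tQ_{t-1}}=\frac{\varepsilon_1}{q_tq_{t-1}}\ge\frac{\varepsilon_1}{C^2}.
\end{equation}

The factorizations of $\alpha_{t,v}^{[x]}$ which avoid level $t$ have total weight independent of $v$. In the others, the word of level $t$ has $v$ possible right ends. Thus $b^{(1)}_{\alpha_{t,v}^{[x]}}$ is an affine function of $v$, and
\begin{equation}\label{mix}
h_{t,v}=(1-\tau)h_{t,0}+\tau h_{t,2^t},\qquad\frac\tau{1-\tau}=\frac v{2^t-v}\cdot\frac{Q_t}{Q_{t-1}}.
\end{equation}
Now $1\le Q_t/Q_{t-1}\le1+\rho_t=O(2^{t/2})$. For large $t$ we can therefore choose an even $v_t$ with $2^{t-2}\le v_tQ_t/Q_{t-1}\le2^{t-1}$. For this choice, $\tau\in[1/5,1/2]$.

We pass to order $m$ by appending $g_2^M$. Each $\alpha_{t,v}$ ends with a run of $g_1$ of odd length, so no word of any level meets the appended letters. By \eqref{rec},
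$$b^{(m)}_{\alpha_{t,v}^{[x]}g_2^M}\Big/\binom{M+m-1}{m-1}\longrightarrow b^{(1)}_{\alpha_{t,v}^{[x]}}\qquad(M\to\infty).$$
Let $\varphi_{t,v}$ be a weak$^*$ cluster point, as $M\to\infty$, of the vector states of $C^*(W)$ at $e_{\alpha_{t,v}g_2^M}$. It is multiplicative on the diagonal operators in $C^*(W)$, and it annihilates $W_\beta W_\gamma^*$ for $\beta\ne\gamma$. For $|\gamma|\le|\eta_{t-1}|$, its value at $W_\gamma W_\gamma^*$ is $h_{t,v}(|\gamma|)$ if $\gamma$ is a prefix of $\eta_t$, and $0$ otherwise.

Along a subsequence of $t$, the states $\varphi_{t,0}$, $\varphi_{t,2^t}$, $\varphi_{t,v_t}$ converge to states $\varphi_0,\varphi_1,\varphi$, and the weights in \eqref{mix} converge to some $\tau\in(0,1)$. Then $\varphi=(1-\tau)\varphi_0+\tau\varphi_1$ on $\cS(W)$. Let $Y:=W_\gamma W_\gamma^*$ with $\gamma=B_0g_2$. By \eqref{gap}, $\varphi_0(Y)\ne\varphi_1(Y)$. Strict convexity gives
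$$\varphi(Y^2)=\varphi(Y)^2<(1-\tau)\varphi_0(Y^2)+\tau\varphi_1(Y^2).$$
Hence $Y^2\notin\cS(W)$.
\end{proof}

\begin{corollary}
Fix $n\ge2$, $m\ge1$ and $p\ge0$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] for every positive regular $f$ in $n$ indeterminates with $\theta_l(f)=O(l^{-2}\log^pl)$, every element of ${\bf D}_f^m$ has a unique $*$-cyclic $C^*$-dilation;
\item[(ii)] $p\le2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $p\le2$ use Theorem \ref{main2}. For $p>2$ use Theorem \ref{sharp} with $\lambda(t)=(2p+\log t)^p$.
\end{proof}

\begin{theorem}\label{vn}
There are a positive regular $f$ in three indeterminates and a Cuntz tuple $T\in{\bf D}_f^2(\cH)$ such that $\|T_1\|^2=3/4$, while the universal model of ${\bf D}_f^2$ satisfies $\|W_1\|^2\le2/3$. In particular, $T$ has no $C^*$-dilation.
\end{theorem}

\begin{proof}
Let $\beta_s:=g_3g_2^{4^s-1}g_3$ and $\xi:=\beta_1\beta_2\cdots$. Put $N_s:=|\beta_1\cdots\beta_s|$ and $R_s:=4^{1+\cdots+s}$, with $N_0=0$ and $R_0=1$. We define the coefficients by induction on length:
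\begin{itemize}
\item $a_{g_j}=1$ for $j=1,2,3$, and $a_{\beta_s}=4^s-1$ for $s\ge1$;
\item $a_{g_1\alpha}=R_s$ if $\alpha=\xi(0,N_s+1]$, $s\ge0$;
\item $a_{g_1\alpha}=b_\alpha^{(2)}$ if $\alpha$ is not a prefix of $\xi$;
\item all other coefficients are zero.
\end{itemize}
The number $G(x,y):=b^{(1)}_{\xi(x,y]}$ is the product of $4^s$ over all $s$ with $x\le N_{s-1}$ and $N_s\le y$. In particular, $a_{g_1\alpha}\le b_\alpha^{(2)}$ for every $\alpha$. So $F_N:=\sum_{|\alpha|\le N}a_\alpha16^{-|\alpha|}$ satisfies $F_{N+1}\le\frac14+\frac1{16}(1-F_N)^{-2}$ whenever $F_N<1$. By induction $F_N\le1/2$ for all $N$, and $f$ is positive regular.

We claim that $b^{(2)}_{g_1\alpha}\ge\frac32b_\alpha^{(2)}$ for all $\alpha$, which gives $\|W_1\|^2\le2/3$. By \eqref{rec},
\begin{equation}\label{last}
b_{g_1\alpha}^{(2)}\ge b_\alpha^{(1)}+b_\alpha^{(2)}+\sum_{\alpha=\gamma\beta,\ |\gamma|\ge1}a_{g_1\gamma}b_\beta^{(2)}.
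\end{equation}
If $\alpha$ is not a prefix of $\xi$, the term $\gamma=\alpha$ proves the claim.

Let $\alpha=\xi(0,y]$. Then $b_\alpha^{(2)}=\sum_{z=0}^yG(0,z)G(z,y)$. Denote by $\Sigma$ the part of this sum in which $z\notin\{N_0,N_1,\ldots\}$. If $s\ge1$ and $N_s\le y$, each of the $4^s$ integers $z$ strictly between $N_{s-1}$ and $N_s$ contributes $R_{s-1}G(N_s,y)$. Together they contribute as much as $z=N_s$. Hence $b_\alpha^{(2)}\le b_\alpha^{(1)}+2\Sigma$.

On the other hand, $R_sG(N_s+1,z)=G(0,z)$ for $N_s<z<N_{s+1}$. The last sum in \eqref{last} equals
$$\sum_{s:\,N_s<y}R_s\sum_{z=N_s+1}^yG(N_s+1,z)G(z,y),$$
so it is at least $\Sigma$. The claim follows.

To construct $T$, write $\xi=\xi_1\xi_2\cdots$ and prepend the letter $\xi_0:=g_1$. Define
$$h(-1):=4/3,\qquad h(0):=1,\qquad h(x):=1/R_s\quad(N_{s-1}<x\le N_s).$$
Then $h(x)=\sum_{y>x}a_{\xi_{x+1}\cdots\xi_y}h(y)$ for all $x\ge-1$. For $x=-1$ this reads $4/3=1+\sum_{s\ge0}R_s/R_{s+1}$. For $x=N_{s-1}$ it reads $1/R_{s-1}=4^s/R_s$. For all other $x$ it reads $h(x)=h(x+1)$.

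On $\cH=\ell^2(\{-1,0,1,\ldots\})$, with standard basis $(\delta_x)$, define contractions by
$$T_j^*\delta_x:=\begin{cases}\sqrt{h(x+1)/h(x)}\,\delta_{x+1}&\text{if }\xi_{x+1}=g_j,\\0&\text{otherwise.}\end{cases}$$
The equation for $h$ says that $\Phi_{f,T}(I)=I$. Finally, $\|T_1\|^2=h(0)/h(-1)=3/4$.
\end{proof}

Theorem \ref{vn} shows that \cite[Theorem 2.4]{Po}, and the remark on general ${\bf f}$ which follows \cite[Theorem 7.2]{Po}, need a restriction on ${\bf f}$ in order two. Theorem \ref{sharp} concerns classes of series defined by a majorant, and we do not claim that \eqref{carl} is necessary for an individual $f$. In order ${\bf 1}$ the exact condition is given by Corollary \ref{crit}. In higher order we do not know a necessary and sufficient condition on ${\bf f}$ for the existence of $C^*$-dilations.

\begin{thebibliography}{99}

\bibitem{ABY} L.~Abadias, G.~Bello and D.~Yakubovich, {\it Operator inequalities, functional models and ergodicity}, arXiv:1908.05032.

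\bibitem{Ag1} J.~Agler, {\it Hypercontractions and subnormality}, J. Operator Theory {\bf 13} (1985), 203--217.

\bibitem{Ag2} J.~Agler, {\it An abstract approach to model theory}, Surveys of some recent results in operator theory, Vol. II, Pitman Res. Notes Math. Ser. {\bf 192}, Longman, 1988, 1--23.

\bibitem{Arv} W.~Arveson, {\it The noncommutative Choquet boundary}, J. Amer. Math. Soc. {\bf 21} (2008), 1065--1084.

\bibitem{CH} R.~Clou\^atre and M.~Hartz, {\it Multiplier algebras of complete Nevanlinna--Pick spaces: dilations, boundary representations and hyperrigidity}, arXiv:1612.03936.

\bibitem{CV} R.~E.~Curto and F.-H.~Vasilescu, {\it Standard operator models in the polydisc}, Indiana Univ. Math. J. {\bf 42} (1993), 791--810; II, ibid. {\bf 44} (1995), 727--746.

\bibitem{Do} J.~L.~Doob, {\it Discrete potential theory and boundaries}, J. Math. Mech. {\bf 8} (1959), 433--458.

\bibitem{DM} M.~A.~Dritschel and S.~A.~McCullough, {\it Boundary representations for families of representations of operator algebras and spaces}, J. Operator Theory {\bf 53} (2005), 159--167.

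\bibitem{HS} L.~Helmer and B.~Solel, {\it Weighted Cuntz algebras}, arXiv:2006.10372.

\bibitem{KS} M.~Kennedy and E.~Shamovich, {\it Noncommutative Choquet simplices}, arXiv:1911.01023.

\bibitem{Pa} V.~Paulsen, {\it Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem{Po-iso} G.~Popescu, {\it Isometric dilations for infinite sequences of noncommuting operators}, Trans. Amer. Math. Soc. {\bf 316} (1989), 523--536.

\bibitem{Po-Ber} G.~Popescu, {\it Noncommutative Berezin transforms and model theory}, arXiv:0704.3387.

\bibitem{Po-dom} G.~Popescu, {\it Operator theory on noncommutative domains}, Mem. Amer. Math. Soc. {\bf 205} (2010), no.~964.

\bibitem{Po} G.~Popescu, {\it Berezin transforms on noncommutative polydomains}, arXiv:1304.8043. Statement numbers refer to this version.

\bibitem{Po-II} G.~Popescu, {\it Noncommutative domains, universal operator models, and operator algebras, II}, arXiv:2404.09073.

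\bibitem{Wa} H.~S.~Wall, {\it Analytic theory of continued fractions}, Van Nostrand, 1948.

\end{thebibliography}
\end{document}
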